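\documentclass[10pt]{amsart}

\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\B}{\mathrm{B}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\LocSys}{\mathrm{LocSys}}
\newcommand{\ddr}{\mathrm{d}_{\mathrm{dR}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\mathrm{Map}}
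\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem*{propintro}{Proposition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Twisted cotangent bundles and de Rham mapping stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify prequantum shifted Lagrangian fibrations: they are the stacks \'etale over the twisted cotangent bundle of a gerbe. We then prove Safronov's conjecture that the AKSZ symplectic stack of locally-constant maps from a curve is symplectomorphic to a twisted cotangent bundle. The statement extends to smooth proper varieties of every odd dimension, and it fails in every even dimension.
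\end{abstract}
\maketitle

\section*{Introduction}

Safronov \cite{Saf} defines geometric quantization for shifted symplectic stacks equipped with a prequantum Lagrangian fibration, and shows that the twisted cotangent bundle of a gerbe carries such a structure. This paper proves the converse and uses it to identify the symplectic structures on de Rham mapping stacks. The results are as follows.
\begin{itemize}
\item Every prequantum $n$-shifted Lagrangian fibration is \'etale over the twisted cotangent bundle of its gerbe, and this is a classification (Theorem \ref{thm:prequantum}).

\item Maps from an oriented square-zero extension with Lagrangian ideal into a shifted symplectic stack form a twisted cotangent bundle, compatibly with the AKSZ symplectic structure (Theorem \ref{thm:squarezero}).

\item Conjecture 1.25 of \cite{Saf} holds for every curve and every target (Theorem \ref{thm:curves}).

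\item The analogous statement holds in every odd dimension (Theorem \ref{thm:deRham}). In every even dimension there are de Rham mapping stacks with no Lagrangian fibration at all (Proposition \ref{prop:even}).
\end{itemize}

\subsection*{Prequantization}

A closed one-form $\alpha$ of degree $n+1$ on a derived Artin stack $B$ defines an $n$-shifted symplectic stack $\T^*_\alpha[n]B$ with a Lagrangian fibration over $B$. By \cite[Theorem 2.24]{Saf}, this fibration has a prequantization when $\alpha=c_1(\cG)$ for an $n$-gerbe $\cG$. Up to \'etale maps there are no other examples (see Theorem \ref{thm:prequantum} and Corollary \ref{cor:integrality}).

\begin{thmintro}
Let $n\geq 0$. A prequantum $n$-shifted Lagrangian fibration $X\to B$ is the same as an $n$-gerbe $\cG$ on $B$ together with an \'etale morphism $X\to\T^*_{c_1(\cG)}[n]B$. If $\T^*_\alpha[n]B\to B$ is an epimorphism, its prequantizations are the same as $n$-gerbes $\cG$ with a homotopy $c_1(\cG)\sim\alpha$.
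\end{thmintro}

The proof rests on a universal property of $\T^*_\alpha[n]B$ which includes the closure data of its symplectic form (Theorem \ref{thm:universal}).

\subsection*{Locally-constant maps}

Let $(X,\omega)$ be an $n$-shifted symplectic stack and $C$ a smooth proper curve. In \cite[Proposition 1.24]{Saf} an isomorphism of derived stacks
\[\Map(C_{\dR},X)\cong\T^*_{\int_C\ev^*\omega}[n-2]\Map(C,X)\]
is constructed. The left side has the AKSZ symplectic structure of \cite{PTVV}, and \cite[Conjecture 1.25]{Saf} asserts that the isomorphism is symplectic. The underlying two-forms were known to agree, so the question concerns the homotopies which make them closed. It matters for quantization: the prequantization of the stack of flat connections in \cite[Theorem 4.22]{Saf} is built for the symplectic structure on the right.

We prove the conjecture together with a version in all dimensions. For a smooth variety $Y$ let $Y^{(m)}$ be the $m$-th infinitesimal neighborhood of $Y$ in $Y_{\dR}$ (see Section \ref{sect:neighborhoods}). Its functions form the truncated de Rham complex $\Omega^{\leq m}_Y$, and $Y^{(0)}=Y$.

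\begin{thmintro}
Let $Y$ be a connected smooth proper variety of dimension $d$ and put $m=\lfloor d/2\rfloor$. There is a closed one-form $\alpha$ on $\Map(Y^{(m)},X)$ and a morphism
\[\Phi\colon\Map(Y_{\dR},X)\longrightarrow\T^*_\alpha[n-2d]\Map(Y^{(m)},X)\]
which preserves the $(n-2d)$-shifted symplectic structures. If $d$ is odd, $\Phi$ is an isomorphism. If $d=1$, it is the isomorphism of \cite[Proposition 1.24]{Saf}.
\end{thmintro}

The reason is that for $d=2m+1$ the ideal $\Omega_Y^{>m}$ of the de Rham complex has square zero and is Lagrangian for Poincar\'e duality. For $d=2m$ the middle term $\Omega^m_Y$ is left over, and it computes the relative tangent complex of $\Phi$. No other choice of base can repair this.

\begin{propintro}
Let $G$ be a connected reductive group which is not a torus. For every $m\geq0$ the symplectic stack $\Map((\bP^{2m})_{\dR},\B G)$ has no Lagrangian fibration.
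\end{propintro}

For $m=0$ this says that $\B G$ has no Lagrangian fibration, which is shown in \cite[Proposition 2.25]{Saf} when $\dim G$ is odd.

\subsection*{Related work}

For smooth varieties and $n=0$, the classification of twisted cotangent bundles by $\Omega^{\geq1}$-torsors is due to Beilinson and Bernstein \cite[Section 2]{BB}. The description of flat $G$-connections on a curve as a twisted cotangent bundle of $\Bun_G$ is also classical, see \cite[Proposition 4.1.4]{BZF}. Shifted cotangent bundles and their Lagrangian fibrations are studied in \cite{Cal,Gra,CS}.

The closest antecedent of Theorem \ref{thm:universal} is Park's construction of moment maps for locked forms and his description of twisted cotangent bundles as symplectic pushforwards \cite{Par}; see also \cite{PY}. The idea that a trivialization of a de Rham class produces a map to a cotangent bundle is present there.

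Kaubrys \cite{Kau} identifies the AKSZ structure on $\Map(Z,\T^*[n]X)$ with that of a cotangent bundle. In that case the polarization comes from the target and the form is exact, whereas here the polarization comes from the source. Kryczka, Tanaka and Yau \cite[Remark 3.23]{KTY} use the isomorphism of stacks above, refer to the conjecture, and suggest that the isomorphism has a higher-dimensional version. We know of no earlier proof of the conjecture.

\section{Polarizations}

We work over a field $k$ of characteristic zero. All stacks are derived, and colimits are taken in \'etale stacks. In this section and the next, stacks are assumed to have perfect cotangent complexes, and a morphism is called \'etale if its relative cotangent complex vanishes. Artin stacks are assumed to be locally of finite presentation. By an element of a complex $V$ we mean a point of the space $\Map(k,V)$.

\subsection{Differential forms}

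Filtrations are decreasing and complete, with $F^p=F^0$ for $p\leq0$. Tensor products of filtered complexes are completed. We put $F^p(V\langle1\rangle)=F^{p-1}V$, so that there is a natural map $V\to V\langle1\rangle$.

Let $\DR(X/B)$ be the Hodge-completed de Rham complex with its Hodge filtration. It is defined by a limit over affine schemes, and by \cite[Theorem 2.6]{CS}
\begin{equation}\label{eq:gr}
\gr^p\DR(X/B)\cong\Gamma(X,\Sym^p(\bL_{X/B}[-1])).
\end{equation}
A closed $p$-form of degree $n$ is an element of $F^p\DR[p+n]$. We write $\alpha_1$ and $\omega_2$ for the forms underlying a closed one-form $\alpha$ and a closed two-form $\omega$.

For a morphism $\pi\colon X\to B$ put
\[\K(X/B)=\fib(\DR(X)\longrightarrow\DR(X/B)).\]
This filtered complex is functorial in $X$. We have $\K(B/B)=F^1\DR(B)$, and \eqref{eq:gr} gives
\[\gr^0\K(X/B)=0,\qquad\gr^1\K(X/B)=\Gamma(X,\pi^*\bL_B)[-1].\]

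An $n$-shifted isotropic fibration structure on $\pi$, in the sense of \cite{Cal,Saf}, is an element $\omega$ of $F^2\K(X/B)[n+2]$. It induces a map
\[\theta_\omega\colon\bT_{X/B}\longrightarrow\pi^*\bL_B[n].\]
It is Lagrangian if $\bT_{X/B}\to\bT_X\to\bL_{X/B}[n]$ is a fiber sequence. By duality this holds if and only if $\theta_\omega$ is an isomorphism.

\begin{defn}
Let $\alpha$ be a closed one-form of degree $n+1$ on $B$. An \defterm{$\alpha$-twisted isotropic fibration} structure on $\pi$ is a lift of $\pi^*\alpha\in\K(X/B)[n+2]$ to an element $\omega$ of $F^2\K(X/B)[n+2]$.
\end{defn}

\subsection{Twisted cotangent bundles}

The stack $P=\T^*_\alpha[n]B$ is the intersection of the graph of $\alpha_1$ with the zero section in $T=\T^*[n+1]B$. Thus a morphism $X\to P$ over $B$ is a nullhomotopy of $\pi^*\alpha_1\in\Gamma(X,\pi^*\bL_B)[n+1]$.

We recall the structure on $p\colon P\to B$ from \cite[Section 1.4]{Saf}. Let $\partial\colon\gr^1\K\to F^2\K[1]$ be the connecting map. The Liouville form $\lambda$ is an element of $\gr^1\K(T/B)[n+2]$, and $\partial\lambda$ is the standard Lagrangian fibration structure on $T\to B$ (see \cite{Cal}, and \cite[Section 3]{CS} for non-Artin $B$). Its restriction to the graph is $\partial\alpha_1$, which is trivialized by the lift $\alpha$ of $\alpha_1$. Its restriction to the zero section is trivialized in the obvious way. On $P$ these two trivializations form a loop
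\begin{equation}\label{eq:loop}
0\sim\partial(p^*\alpha_1)\sim\partial(0)=0
\end{equation}
in $F^2\K(P/B)[n+3]$, that is, an element $\omega_\alpha$ of $F^2\K(P/B)[n+2]$. The image of $\omega_\alpha$ in $F^2\DR(P)[n+2]$ is the symplectic form of the Lagrangian intersection.

The fibration $\omega_\alpha$ is Lagrangian by \cite[Proposition 1.21]{Saf}, whose proof only uses that $\partial\lambda$ is Lagrangian. The direction of the loop fixes the sign of $\omega_\alpha$. We choose it so that the de Rham class of $\omega_\alpha$ is $p^*\alpha$ rather than $-p^*\alpha$, as in \cite[Example 1.18]{Saf}.

\begin{thm}\label{thm:universal}
Let $\pi\colon X\to B$ be a morphism and $\alpha$ a closed one-form of degree $n+1$ on $B$.
\begin{enumerate}
\item The fibration $\omega_\alpha$ is naturally $\alpha$-twisted. The map $\Phi\mapsto\Phi^*\omega_\alpha$ is an equivalence from $\Map_B(X,\T^*_\alpha[n]B)$ to the space of $\alpha$-twisted isotropic fibration structures on $\pi$.
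\item The closed two-form $\Phi^*\omega_\alpha$ is the lift of $\pi^*\alpha$ from $F^1\DR(X)$ to $F^2\DR(X)$ determined by the image in $\Gamma(X,\bL_X)[n+1]$ of the nullhomotopy of $\pi^*\alpha_1$ which defines $\Phi$.
\item $\Phi^*\omega_\alpha$ is a Lagrangian fibration if and only if $\Phi$ is \'etale.
\end{enumerate}
\end{thm}
\begin{proof}
Consider the fiber sequence
\begin{equation}\label{eq:sequence}
F^2\K(X/B)\longrightarrow\K(X/B)\longrightarrow\Gamma(X,\pi^*\bL_B)[-1].
\end{equation}
It identifies lifts of $\pi^*\alpha$ with nullhomotopies of $\pi^*\alpha_1$, hence with morphisms $X\to P$ over $B$. This identification is natural in $X$, so it is given by pulling back the lift attached to $\id_P$.

To compute that lift, rotate \eqref{eq:sequence}. An element of $\K$ is then an element $u$ of $\gr^1\K$ with a nullhomotopy of $\partial u$. Given in addition a nullhomotopy of $u$, the corresponding lift to $F^2\K$ is the loop formed by the two resulting nullhomotopies of $\partial u$. For $\id_P$ this is the loop \eqref{eq:loop}, which proves (1).

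Claim (2) follows by mapping \eqref{eq:sequence} to the fiber sequence $F^2\DR(X)\to F^1\DR(X)\to\gr^1\DR(X)$.

For (3), the map $\theta_{\Phi^*\omega_\alpha}$ is the composite
\[\bT_{X/B}\longrightarrow\Phi^*\bT_{P/B}\xrightarrow{\ \Phi^*\theta_{\omega_\alpha}\ }\pi^*\bL_B[n].\]
The second arrow is an isomorphism and the fiber of the first is $\bT_{X/P}$.
\end{proof}

\section{Prequantizations}

\subsection{Prequantum fibrations}

Let $n\geq0$. An $n$-gerbe $\cG$ on $B$ is a map $B\to\B^{n+1}\Gm$. Its characteristic class $c_1(\cG)$ is a closed one-form of degree $n+1$. By \cite[Definition 2.13]{Saf}, a prequantum $n$-shifted Lagrangian fibration $\pi\colon X\to B$ consists of such a gerbe and a connective structure on $\pi^*\cG$ extending its canonical flat connection along the fibers. The curvature is then an isotropic fibration structure, and it is required to be Lagrangian.

\begin{thm}\label{thm:prequantum}
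The space of prequantum $n$-shifted Lagrangian fibration structures on $\pi\colon X\to B$ is equivalent to the space of pairs consisting of an $n$-gerbe $\cG$ on $B$ and an \'etale morphism $\Phi\colon X\to\T^*_{c_1(\cG)}[n]B$ over $B$. The curvature of the structure attached to $(\cG,\Phi)$ is $\Phi^*\omega_{c_1(\cG)}$.
\end{thm}
\begin{proof}
Put $\alpha=c_1(\cG)$. A connective structure on $\pi^*\cG$ is a nullhomotopy of $\pi^*\alpha_1$ in $\Gamma(X,\bL_X)[n+1]$. To extend the relative connection is to identify its image in $\Gamma(X,\bL_{X/B})[n+1]$ with the canonical nullhomotopy. Together these data are a nullhomotopy of $\pi^*\alpha_1$ in the fiber $\Gamma(X,\pi^*\bL_B)[n+1]$.

The curvature, with its trivialization along the fibers, is by definition the corresponding lift in \eqref{eq:sequence}. So the data are a $c_1(\cG)$-twisted isotropic fibration, and Theorem \ref{thm:universal} applies.
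\end{proof}

The case $\Phi=\id$ is \cite[Theorem 2.24]{Saf}. The proof also shows that a prequantization of a given Lagrangian fibration $\omega$ is a gerbe $\cG$ on $B$ together with a homotopy $\pi^*c_1(\cG)\sim\omega$ in $\K(X/B)[n+2]$.

\subsection{Integrality}

Call $\pi\colon X\to B$ \defterm{fiberwise contractible} if, for every affine $S\to B$, the identity of $X_S=X\times_BS$ is $\bA^1$-homotopic over $S$ to a map which factors through $S$.

\begin{prop}\label{prop:contractible}
If $\pi$ is fiberwise contractible, then $\pi^*\colon F^1\DR(B)\to\K(X/B)$ is an isomorphism of unfiltered complexes. Consequently, every $n$-shifted Lagrangian fibration structure on $\pi$ is $\alpha$-twisted for an essentially unique $\alpha$, and $X$ is \'etale over $\T^*_\alpha[n]B$.
\end{prop}
\begin{proof}
Integration contracts $\DR(\bA^1)$ onto $k$ and lowers the filtration by at most one, so the contraction passes to completed tensor products. Hence absolute and relative de Rham cohomology are $\bA^1$-invariant for affine schemes and, by passing to limits, for all stacks.

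It follows that $\DR(S)\to\DR(X_S)$ and $\cO(S)\to\DR(X_S/S)$ are isomorphisms of unfiltered complexes. Taking the limit over $S\to B$ shows the same for $\DR(B)\to\DR(X)$ and $\cO(B)\to\DR(X/B)$. Passing to fibers gives the first claim. The second follows from Theorem \ref{thm:universal}.
\end{proof}

\begin{cor}\label{cor:integrality}
Suppose $\T^*_\alpha[n]B\to B$ is an epimorphism; this is automatic if $\bL_B[n]$ is connective. Then its prequantizations are the same as $n$-gerbes $\cG$ on $B$ with a homotopy $c_1(\cG)\sim\alpha$.
\end{cor}
\begin{proof}
For affine $S\to B$, the class of $\alpha_1$ in $\H^{n+1}(S,\bL_B|_S)$ vanishes on an \'etale cover, so it vanishes by faithful flatness. If $\bL_B[n]$ is connective, the whole group is zero. Thus the base change to $S$ is the total space of $\bL_B[n]|_S$, which is contracted by scaling. Now combine Proposition \ref{prop:contractible} with the observation following Theorem \ref{thm:prequantum}.
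\end{proof}

\begin{remark}
Some hypothesis is needed. For $B=\B\Gm$ and $\alpha=\frac12c_1(\cO(1))$ the stack $\T^*_\alpha B$ is empty, so the trivial line bundle prequantizes it.
\end{remark}

\section{Square-zero extensions}

From now on $(X,\omega)$ is an $n$-shifted symplectic Artin stack, with $n$ any integer, and $S=\Spec R$ is a derived affine scheme. We do not need the mapping stacks below to be Artin.

\subsection{Thickenings}

\begin{defn}
A \defterm{thickening} $Z\to W$ is a small diagram $i\mapsto(A_i,J_i)$ of ordinary commutative $k$-algebras with square-zero ideals. We put $\bar A_i=A_i/J_i$ and
\[Z=\colim_i\Spec\bar A_i,\qquad W=\colim_i\Spec A_i.\]
For a perfect complex $E=(E_i)$ on $S\times Z$ we put
\[\Gamma(E)=\lim_iE_i,\qquad\Gamma(E\otimes J)=\lim_i\,(E_i\otimes_{\bar A_i}J_i).\]
The thickening is \defterm{finite} if, for all $S$ and $E$, both limits are perfect $R$-modules and commute with $V\otimes_R(-)$ for every $R$-module $V$.
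\end{defn}

Fix a finite thickening, and let $\pi\colon M=\Map(W,X)\to N=\Map(Z,X)$ be the restriction map. Let $x\colon S\times Z\to X$ be a point of $N$ and put $E=x^*\bL_X$. For a connective $R$-module $V$, the extensions of $x$ to $R\oplus V$ are the elements of
\[\lim_i\,(E_i^\vee\otimes_RV)\cong\Gamma(E^\vee)\otimes_RV.\]
So $N$ has a perfect cotangent complex, with $x^*\bL_N=\Gamma(E^\vee)^\vee$. In the same way $M$ has a perfect cotangent complex, and $\bT_{M/N}$ is $\Gamma(E^\vee\otimes J)$.

Fix also a map $\int\colon\Gamma(W,\cO)\to k[-D]$. Evaluation followed by $\int$ pairs $\Gamma(E\otimes J)$ with $\Gamma(E^\vee)$ and defines a map
\[\sigma_E\colon\Gamma(E\otimes J)\longrightarrow\Gamma(E^\vee)^\vee[-D].\]

\begin{defn}
The ideal $J$ is \defterm{Lagrangian} if $\sigma_E$ is an isomorphism for all $S$ and $E$.
\end{defn}

\subsection{Obstructions}

The functor $\DR$ is left adjoint to the functor $\gr^0$ from filtered commutative algebras to commutative algebras, see \cite[Section 1.3]{CPTVV} and \cite[Section 5.3]{Rak}. So a filtered algebra $U$ has a counit $\epsilon\colon\DR(\gr^0U)\to U$. If $\gr^0U$ is connective, a point $x\colon\Spec(R\otimes\gr^0U)\to X$ gives a filtered map
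\begin{equation}\label{eq:pullback}
x^*\colon\DR(X)\longrightarrow\DR(R)\otimes\DR(\gr^0U)\xrightarrow{\id\otimes\epsilon}\DR(R)\otimes U,
\end{equation}
which is natural in $(R,U,x)$. On $\gr^1$ it is induced by two maps
\[\delta\colon x^*\bL_X\longrightarrow\bL_R\otimes\gr^0U,\qquad\kappa\colon x^*\bL_X\longrightarrow R\otimes\gr^1U[1].\]
Here $\delta$ is the differential of $x$ along $S$, and $\kappa$ is the differential along $\Spec\gr^0U$ followed by $\gr^1\epsilon$.

For filtered complexes $V$ and $U$, denote by $c$ the natural projection
\[c\colon F^2(V\otimes U)\longrightarrow\gr^2(V\otimes U)\longrightarrow\gr^1V\otimes\gr^1U.\]

\begin{lm}\label{lm:mixed}
Regard $\omega_2$ as an element of $(x^*\bL_X\otimes x^*\bL_X)[n]$. There is a homotopy $c(x^*\omega)\sim(\delta\otimes\kappa)(\omega_2)$, natural in $(R,U,x)$.
\end{lm}
\begin{proof}
The associated graded of a de Rham algebra is the symmetric algebra on its weight one part, and $\id\otimes\epsilon$ is a map of algebras. So on $\gr^2$ the map \eqref{eq:pullback} is $\Sym^2(\delta+\kappa)$ followed by multiplication. The terms $\Sym^2\delta$ and $\Sym^2\kappa$ land in $\gr^2\DR(R)\otimes\gr^0U$ and $R\otimes\gr^2U$, which $c$ kills. The remaining term is $\delta\otimes\kappa$.
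\end{proof}

Let $A$ be an ordinary algebra with a square-zero ideal $J$, and put $\bar A=A/J$. We write $A$ for the filtered algebra with $F^1=0$, and $A^J$ for the one with $F^1=J$ and $F^2=0$. There is a map $A\to A^J$.

A point $x\colon\Spec(R\otimes\bar A)\to X$ gives a map $\kappa\colon x^*\bL_X\to R\otimes J[1]$. Since $\gr^1A=0$, naturality for $A\to A^J$ shows that an extension of $x$ to $R\otimes A$ gives a nullhomotopy $h$ of $\kappa$.

\begin{lm}\label{lm:obstruction}
This construction is an equivalence from the space of extensions of $x$ to the space of nullhomotopies of $\kappa$.
\end{lm}
\begin{proof}
By naturality of $\epsilon$, the map $\DR(\bar A)\to A^J$ factors through a map of filtered $A$-algebras
\[\DR(\bar A/A)=\DR(\bar A)\otimes_{\DR(A)}A\longrightarrow A^J.\]
On $\gr^1$ we obtain a map $\eta\colon\bL_{\bar A/A}\to J[1]$.

Consider the maps $A\to\DR(\bar A/A)/F^2\to A^J$. Their composite is the identity of the underlying algebra $A$. Passing to fibers over $\bar A$ shows that $\eta$ induces the canonical isomorphism $\H^{-1}(\bL_{\bar A/A})\cong J$. This determines $\eta$, because $\bL_{\bar A/A}$ lies in degrees $\leq-1$. Thus $\eta$ is the derivation which exhibits $A$ as the square-zero extension $\bar A\times_{\bar A\oplus J[1]}\bar A$.

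Therefore $\kappa$ is the usual obstruction to extending $x$. The nullhomotopy $h$ is the usual one, obtained by factoring the differential of $x$ through $\bL_A$. An Artin stack is infinitesimally cohesive and has a cotangent complex, so these nullhomotopies classify extensions (see \cite[Sections 1.4.2 and 1.4.3]{HAG} or \cite[Chapter 17]{SAG}).
\end{proof}

\subsection{Transgression}

Let $\Gamma(W,\cO)^J=\lim_iA_i^J$. It has $F^2=0$, so $\int$ defines a filtered map from it to $k\langle1\rangle[-D]$. We obtain a commutative diagram of filtered complexes
\begin{equation}\label{eq:integration}
\vcenter{\xymatrix{
A_i\ar[d]&\Gamma(W,\cO)\ar[l]\ar[d]\ar[r]^-{\int}&k[-D]\ar[d]\\
A_i^J&\Gamma(W,\cO)^J\ar[l]\ar[r]^-{\int}&k\langle1\rangle[-D].
}}
\end{equation}
By finiteness, the limit over $i$ of either row commutes with $\DR(R)\otimes(-)$, as one checks on associated graded complexes.

Apply \eqref{eq:pullback} with $U=A_i$ to an $S$-point of $M$, take the limit over $i$, integrate, and take the limit over $S\to M$. The result is a filtered map $\DR(X)\to\DR(M)[-D]$. This is the construction of \cite[Section 2.1]{PTVV}, and the image $\omega_M$ of $\omega$ is the \defterm{AKSZ form}.

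The same procedure with $U=A_i^J$ requires only an $S$-point of $N$, since $\gr^0A_i^J=\bar A_i$. It gives a filtered map $\DR(X)\to\DR(N)\langle1\rangle[-D]$. The image of $\omega$ is an element
\[\alpha\in F^1\DR(N)[n-D+2],\]
that is, a closed one-form of degree $n-D+1$ on $N$.

\begin{thm}\label{thm:squarezero}
There is a natural morphism $\Phi\colon M\to\T^*_\alpha[n-D]N$ over $N$ with a homotopy of closed two-forms $\Phi^*\omega_\alpha\sim\omega_M$. Its relative tangent complex is $\fib(\sigma_E)[n]$, where $E=x^*\bL_X$. If $J$ is Lagrangian, then $\Phi$ is an isomorphism of $(n-D)$-shifted symplectic stacks.
\end{thm}
\begin{proof}
\emph{Step 1.} The diagram \eqref{eq:integration} and the naturality of \eqref{eq:pullback} give a commutative square
\[
\xymatrix{
\DR(X)\ar[r]\ar[d]&\DR(M)[-D]\ar[d]\\
\DR(N)\langle1\rangle[-D]\ar[r]^-{\pi^*}&\DR(M)\langle1\rangle[-D].
}
\]
On $F^2$ the right vertical arrow is the map $F^2\DR(M)[-D]\to F^1\DR(M)[-D]$. So $\omega_M$ is a lift of $\pi^*\alpha$ from $F^1$ to $F^2$. This lift, including all its closure data, is determined by the corresponding nullhomotopy $H$ of $\pi^*\alpha_1$ in
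\[\Gamma(M,\bL_M)[n-D+1]\cong\lim_{\Spec R\to M}\bL_R[n-D+1].\]

\emph{Step 2.} We compute $H$. The transformation $c$, applied to the map $k\to k\langle1\rangle$ in the variable $U$, gives a commutative square
\[
\xymatrix{
F^2V\ar[r]\ar[d]&0\ar[d]\\
F^1V\ar[r]&\gr^1V
}
\]
which is natural in $V$. It is the standard cofiber square. Indeed, $F^2$ is corepresented by $k\langle2\rangle$ and $\gr^1k\langle2\rangle=0$, so the composite $F^2\to\gr^1$ has an essentially unique natural nullhomotopy.

Now apply $c$ with $V=\DR(R)$ and with $U$ running over the diagram \eqref{eq:integration}. The top row has $\gr^1=0$. By the previous paragraph, the resulting nullhomotopy in the right column is $H$. In the left column, Lemma \ref{lm:mixed} identifies $c(x^*\omega)$ with $(\delta\otimes\kappa)(\omega_2)$, naturally for the map $A_i\to A_i^J$. So the resulting nullhomotopy there is obtained by applying $h$ in the second factor. Hence, naturally in $S$-points of $N$ and of $M$ respectively,
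\begin{equation}\label{eq:formula}
\alpha_1=\int(\delta\otimes\kappa)(\omega_2),\qquad H=\int(\delta\otimes h)(\omega_2).
\end{equation}

\emph{Step 3.} We construct $\Phi$. By finiteness, the modules $\Gamma(E\otimes J)$ form a perfect complex $\cF$ on $N$, and the maps $\sigma_E$ form a map $\sigma\colon\cF\to\bL_N[-D]$. Put
\[s=(\id\otimes\kappa)(\omega_2)\in\Gamma(N,\cF)[n+1].\]
Under the isomorphism $E^\vee\cong E[n]$ given by $\omega_2$, the section $s$ corresponds to $\kappa$. Taking the limit over $i$ in Lemma \ref{lm:obstruction} therefore identifies $M$ with the derived zero locus of $s$. The tautological nullhomotopy of $\pi^*s$ is $(\id\otimes h)(\omega_2)$.

View $\delta$ as an element of $\Gamma(E^\vee)\otimes_R\bL_R$. By the description of $\bL_N$, it corresponds to the differential $x^*\bL_N\to\bL_R$ of the map $S\to N$. So $\int\circ(\delta\otimes\id)$ is the composite
\[\Gamma(E\otimes J)\xrightarrow{\ \sigma_E\ }x^*\bL_N[-D]\longrightarrow\bL_R[-D].\]
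The first formula in \eqref{eq:formula} now says that $\alpha_1=\sigma(s)$. Let $\Phi$ be the map induced by $\sigma$ from the zero locus of $s$ to the zero locus of $\alpha_1$, which is $\T^*_\alpha[n-D]N$. Its relative tangent complex is $\fib(\sigma)[n]$, and it is an isomorphism if $\sigma$ is.

The second formula in \eqref{eq:formula} says that the nullhomotopy of $\pi^*\alpha_1$ defining $\Phi$ has image $H$ in $\Gamma(M,\bL_M)[n-D+1]$. By Theorem \ref{thm:universal}(2), $\Phi^*\omega_\alpha$ is the lift of $\pi^*\alpha$ determined by $H$. By Step 1 this lift is $\omega_M$.
\end{proof}

\begin{example}
Let $Z$ be a connected smooth proper variety of dimension $d$ with $\H^{d-1}(Z,\cO)=0$, and let $W$ be a square-zero extension of $Z$ by its canonical bundle. The Serre trace extends to $\H^d(W,\cO)$, and the ideal is Lagrangian by Serre duality. So $\Map(W,X)$ is symplectomorphic to a twisted $(n-d)$-shifted cotangent bundle of $\Map(Z,X)$.
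\end{example}

\section{Locally-constant maps}

Let $Y$ be a connected smooth proper variety of dimension $d$. The trace on de Rham cohomology gives an orientation $\int\colon\Gamma(Y_{\dR},\cO)\to k[-2d]$. It defines the $(n-2d)$-shifted AKSZ symplectic structure on $\Map(Y_{\dR},X)$ \cite[Theorem 2.5]{PTVV}.

\subsection{Infinitesimal neighborhoods}\label{sect:neighborhoods}

Let $\fm_p$ be the ideal of the diagonal in $Y^{p+1}$, and let $Y^{(r)}_p$ be the subscheme defined by $\fm_p^{r+1}$. These form a simplicial scheme, and we put
\[Y^{(r)}=\colim_{[p]\in\Delta^{\mathrm{op}}}Y^{(r)}_p.\]
This is a \v{C}ech--Alexander model for the neighborhoods considered in \cite[Chapter 9]{GR}. We have $Y^{(0)}=Y$.

Since $Y$ is smooth, $Y\to Y_{\dR}$ is an epimorphism. Its \v{C}ech nerve consists of the formal completions of the $Y^{p+1}$ along the diagonal. Each of these is the colimit of the $Y_p^{(r)}$, also as a derived stack \cite[Section 6.8]{GRind}. Hence
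\begin{equation}\label{eq:colimit}
Y_{\dR}\cong\colim_rY^{(r)}.
\end{equation}

Choose a finite affine cover of $Y$ and restrict the schemes $Y_p^{(r)}$ to the intersections of its members. For $r\leq r'\leq2r+1$ this presents $Y^{(r)}\to Y^{(r')}$ as a thickening, with ideal $J=\fm^{r+1}/\fm^{r'+1}$.

\begin{lm}\label{lm:graded}
This thickening is finite. Let $E$ be a perfect complex on $S\times Y^{(r)}$ and $E_0$ its restriction to $S\times Y$. The powers of $\fm$ filter $\Gamma(E)$ and $\Gamma(E\otimes J)$, with graded pieces
\[\Gamma(S\times Y,E_0\otimes\Omega^j_Y)[-j]\]
for $0\leq j\leq r$ and for $r+1\leq j\leq r'$ respectively. On graded pieces, multiplication is the wedge product.
\end{lm}
\begin{proof}
The cosimplicial $\cO_Y$-module $\fm_\bullet/\fm_\bullet^2$ is $\Omega^1_Y\otimes\ker(k^{\bullet+1}\to k)$, where the map is summation. Its normalized complex is $\Omega_Y^1[-1]$. Since $Y$ is smooth, $\fm_\bullet^j/\fm_\bullet^{j+1}=\Sym^j(\fm_\bullet/\fm_\bullet^2)$.

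The normalized complex of this symmetric power lies in degrees $\leq j$, so its totalization is a finite limit. By the Eilenberg--Zilber theorem, and because $k$ has characteristic zero, the totalization is $\Sym^j(\Omega_Y^1[-1])=\Omega^j_Y[-j]$, compatibly with products.

The ideal $\fm_\bullet$ kills $\fm_\bullet^j/\fm_\bullet^{j+1}$, and $Y^{(0)}_\bullet$ is the constant simplicial scheme $Y$. So tensoring this module with $E$ is the same as tensoring it with the constant object $E_0$. This gives the stated graded pieces. They are perfect because $Y$ is smooth and proper. They are computed by finite limits, so they commute with $V\otimes_R(-)$.
\end{proof}

\begin{lm}\label{lm:stabilization}
For $r\geq d$ the restriction maps
\[\Map(Y_{\dR},X)\longrightarrow\Map(Y^{(r)},X),\qquad\Gamma(Y_{\dR},\cO)\longrightarrow\Gamma(Y^{(r)},\cO)\]
are isomorphisms.
\end{lm}
\begin{proof}
For the thickening $Y^{(r)}\to Y^{(r+1)}$, Lemma \ref{lm:graded} gives $\Gamma(E\otimes J)=0$ for all $E$, since $\Omega_Y^{r+1}=0$. So the functions on the two stacks agree. By Lemma \ref{lm:obstruction}, the space of extensions of any map $S\times Y^{(r)}\to X$ is contractible. Now use \eqref{eq:colimit}.
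\end{proof}

\subsection{The Hodge polarization}

\begin{thm}\label{thm:deRham}
Put $m=\lfloor d/2\rfloor$. There is a natural closed one-form $\alpha$ of degree $n-2d+1$ on $\Map(Y^{(m)},X)$ and a morphism
\[\Phi\colon\Map(Y_{\dR},X)\longrightarrow\T^*_\alpha[n-2d]\Map(Y^{(m)},X)\]
over $\Map(Y^{(m)},X)$ which pulls $\omega_\alpha$ back to the AKSZ form.
\begin{enumerate}
\item If $d$ is odd, $\Phi$ is an isomorphism. In particular, the restriction map to $\Map(Y^{(m)},X)$ is a Lagrangian fibration for the AKSZ form.
\item If $d$ is even, the relative tangent complex of $\Phi$ at a point with underlying map $f\colon S\times Y\to X$ is $\Gamma(S\times Y,f^*\bT_X\otimes\Omega^m_Y)[-m-1]$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $Z=Y^{(m)}$, $W=Y^{(2m+1)}$ and $D=2d$. Since $2m+1\geq d$, Lemma \ref{lm:stabilization} identifies the mapping stacks and the functions of $W$ and $Y_{\dR}$. The AKSZ construction is natural in the source, so the two AKSZ forms agree. Theorem \ref{thm:squarezero} now gives $\alpha$ and $\Phi$, and it remains to compute $\sigma_E$.

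By Lemma \ref{lm:graded}, the $\fm$-adic filtration on $\Gamma(W,\cO)$ vanishes above weight $d$, and its pieces of weight less than $d$ have no cohomology in degree $2d$. So $\H^d(Y,\Omega_Y^d)$ surjects onto $\H^{2d}(W,\cO)$. Hence $\int$ restricts to a nonzero functional on $\H^d(Y,\Omega^d_Y)$. As $Y$ is connected, any such functional realizes Serre duality.

Give the target $k[-2d]$ of $\int$ weight $d$. Then $\sigma_E$ is a map of finitely filtered modules. In weight $j$ its source and target are
\begin{align*}
&\Gamma(S\times Y,E_0\otimes\Omega^j_Y)[-j]&&\text{for }m+1\leq j\leq d,\\
&\Gamma(S\times Y,E_0^\vee\otimes\Omega^{d-j}_Y)^\vee[-d-j]&&\text{for }d-m\leq j\leq d,
\end{align*}
and they vanish otherwise. For $j\geq m+1$ the map between them is induced by the wedge product and the trace, so it is an isomorphism.

If $d=2m+1$, the two ranges coincide and $J$ is Lagrangian. If $d=2m$, the target has one more piece, in weight $m$. By Serre duality the cofiber of $\sigma_E$ is then $\Gamma(S\times Y,E_0\otimes\Omega^m_Y)[-m]$. Since $E_0[n]\cong f^*\bT_X$ for $E=x^*\bL_X$, claim (2) follows.
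\end{proof}

\begin{example}
Let $G$ be a reductive group with a nondegenerate invariant symmetric pairing on $\g$, so that $\B G$ is $2$-shifted symplectic. The stack $\Map(Y^{(1)},\B G)$ parametrizes $G$-bundles with a connection which need not be flat. If $Y$ is a threefold, the stack of flat connections is a twisted $(-4)$-shifted cotangent bundle of it.
\end{example}

\subsection{Curves}

Let $Y=C$ be a curve. Following \cite[Section 1.5]{Saf}, the closed one-form $\int_C\ev^*\omega$ on $\Map(C,X)$ is defined using the K\"unneth map and the Serre trace $\DR(C)\to k\langle1\rangle[-2]$. The orientation of $C_{\dR}$ is the composite of this trace with $\Gamma(C_{\dR},\cO)\to\DR(C)$.

\begin{thm}\label{thm:curves}
The isomorphism
\[\Map(C_{\dR},X)\cong\T^*_{\int_C\ev^*\omega}[n-2]\Map(C,X)\]
of \cite[Proposition 1.24]{Saf} is an isomorphism of $(n-2)$-shifted symplectic stacks.
\end{thm}
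\begin{proof}
We show that it is the map $\Phi$ of Theorem \ref{thm:deRham}. Here $Z=C$, $W=C^{(1)}$ and $J=\fm/\fm^2$.

The counits $\DR(\bar A_i)\to A_i^J$ combine to a filtered map $\tau\colon\DR(C)\to\Gamma(W,\cO)^J$. Over an affine open subset of $C$, it is the identity on $\gr^0$. On $\gr^1$ it is an $\cO_C$-linear map
\[\Omega_C^1[-1]\longrightarrow\Tot(\fm_\bullet/\fm_\bullet^2)=\Omega^1_C[-1].\]
It commutes with the connecting maps $\gr^0\to\gr^1[1]$. These are $a\mapsto\ddr a$ on the source and $a\mapsto1\otimes a-a\otimes1=\ddr a$ on the target. So $\gr^1\tau$ is the identity, and $\tau$ is an isomorphism.

By naturality of the counit, $\tau$ is compatible with the maps from $\Gamma(C_{\dR},\cO)$. Thus $\int\circ\,\tau$ is the Serre trace, and \eqref{eq:pullback} shows that $\alpha=\int_C\ev^*\omega$.

Since $\gr^1\tau$ is the identity, the obstruction $\kappa$ at a point $f\colon S\times C\to X$ is the differential $\ddr f\colon f^*\bL_X\to\Omega^1_C$ along $C$. So $s=\omega\circ\ddr f$, and $\sigma$ is Serre duality. These are the section and the duality used in \cite{Saf}.

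The isomorphism of \cite{Saf} sends an extension of $f$ to $S\times C_{\dR}$ to the nullhomotopy of $\ddr f$ obtained by factoring it through $\bL_{C_{\dR}}=0$. Our nullhomotopy $h$ is obtained by factoring $\ddr f$ through the complexes $\bL_{A_i}$. For an extension to $S\times C_{\dR}$, the maps to $\bL_{A_i}$ themselves factor through $\bL_{C_{\dR}}=0$, compatibly in $i$. So the two nullhomotopies agree, and the two isomorphisms are the same.
\end{proof}

\begin{cor}
Let $n\geq2$, and let $\cG$ be an $(n-2)$-gerbe on $\Map(C,X)$ with a homotopy $c_1(\cG)\sim\int_C\ev^*\omega$. Then $\Map(C_{\dR},X)\to\Map(C,X)$ is a prequantum Lagrangian fibration with gerbe $\cG$ whose curvature is the AKSZ form.
\end{cor}
\begin{proof}
Combine Theorems \ref{thm:prequantum} and \ref{thm:curves}.
\end{proof}

In particular, the prequantization of $\LocSys_G(C)\to\Bun_G(C)$ constructed in \cite[Theorem 4.22]{Saf} is a prequantization of the AKSZ symplectic structure.

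\subsection{Even dimensions}

A twisted cotangent bundle always has a Lagrangian fibration. So the next statement shows that the parity assumption in Theorem \ref{thm:deRham}(1) cannot be removed in any even dimension, whatever base is chosen.

\begin{prop}\label{prop:even}
Let $G$ be a connected reductive group which is not a torus, with a nondegenerate invariant symmetric pairing $\langle-,-\rangle$ on $\g$. For $m\geq0$ the $(2-4m)$-shifted symplectic stack $M=\Map((\bP^{2m})_{\dR},\B G)$ has no Lagrangian fibration.
\end{prop}
\begin{proof}
Let $e\colon\B G\to M$ be the inclusion of constant maps. Then $e^*\bT_M$ is the complex of $G$-representations $\Gamma((\bP^{2m})_{\dR},\cO)\otimes\g[1]$. Its cohomology in degree $2m-1$ is
\[\H^{2m}_{\dR}(\bP^{2m})\otimes\g\cong\g,\]
and the symplectic form induces a nonzero multiple of $\langle-,-\rangle$ on it.

Suppose $M\to B$ is a Lagrangian fibration and put $V=e^*\bT_{M/B}$. We get a fiber sequence
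\[V\longrightarrow e^*\bT_M\longrightarrow V^\vee[2-4m],\]
in which the second map is the transpose of the first. In degree $2m-1$ it gives an exact sequence of $G$-representations
\[\H^{2m-1}(V)\longrightarrow\g\longrightarrow\H^{2m-1}(V)^\vee.\]
The image $\fl$ of the first map is an ideal, and the kernel of the second is $\fl^\perp$. So $\fl=\fl^\perp$.

Now $\langle[\fl,\fl],\g\rangle=\langle\fl,[\fl,\g]\rangle=0$, so $\fl$ is an abelian ideal. Since $\g$ is reductive, $\fl$ is central. The center is orthogonal to $[\g,\g]$, so $[\g,\g]\subset\fl^\perp=\fl$ is central as well. Hence $[\g,\g]=0$ and $G$ is a torus, a contradiction.
\end{proof}

\end{document}
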